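\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\tw}{tw}
\newcommand{\ta}{\mathsf{tree}\text{-}\alpha}
\newcommand{\mca}{\mathcal}
\newcommand{\poi}{\mathbb{N}}
\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent\parbox{\textwidth}{(\thetbox) \emph{#1}}\par\medskip}

\title{No grid theorem for tree independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $t\in\poi$ there is a class of graphs, closed under taking induced minors and of unbounded tree independence number, in which excluding any one graph of tree independence number at most $t$ as an induced subgraph makes the tree independence number bounded. Consequently, no proper hereditary class plays for tree independence number and induced minors the role that planar graphs play for treewidth and minors.
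\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All graphs are finite, simple and non-null. We write $\poi=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. Let $G$ be a graph and let $X\subseteq V(G)$. We denote by $\alpha(X)$ the largest size of a stable subset of $X$, and by $\omega(G)$ the largest size of a clique in $G$. The set $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$. Two disjoint sets of vertices are \emph{complete} if all edges between them are present, and \emph{anticomplete} if none is.

A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. An \emph{induced minor} of $G$ is a graph obtained from $G$ by deleting vertices and contracting edges. A class is \emph{hereditary} if it is closed under taking induced subgraphs, and \emph{induced-minor-closed} if it is closed under taking induced minors.

A \emph{tree decomposition} of $G$ assigns a subset of $V(G)$, called a \emph{bag}, to each node of a tree. Every edge must lie in a bag, and the nodes whose bags contain a given vertex must form a non-empty subtree. The \emph{treewidth} $\tw(G)$ is the least $w$ such that $G$ has a tree decomposition with bags of size at most $w+1$. The \emph{tree independence number} $\ta(G)$ \cite{dms2,yolov} is the least $s$ such that $G$ has a tree decomposition with $\alpha(X)\le s$ for every bag $X$.
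\medskip

Which classes have bounded tree independence number? Say that a class is \emph{$(\tw,\omega)$-bounded} if the treewidth of its members is bounded by a function of their clique number. This condition is necessary, by Ramsey's theorem. Dallard, Milani\v{c} and \v{S}torgel \cite{dms3} conjectured that it is also sufficient for hereditary classes, and Chudnovsky and Trotignon \cite{ct} showed that it is not. Chudnovsky, Hajebi and Trotignon \cite{ti3} then asked which $(\tw,\omega)$-bounded hereditary classes do have bounded tree independence number, and proved that the class of (theta, prism, $K_{1,t}$)-free graphs does. Hajebi and Spirkl \cite{hs} have since proved the conjecture for all classes defined by finitely many excluded induced subgraphs.

One would like a general answer modeled on the grid theorem of Robertson and Seymour \cite{gm5}, which implies that every graph of large treewidth has a planar minor of large treewidth. Tree independence number does not increase under taking induced minors, so induced minors are the natural containment relation. The search for such a theorem is the stated motivation of Chudnovsky, Hatzel, Korhonen, Trotignon and Wiederrecht \cite{chktw}. They note that the list of obstructions must include grids and complete bipartite graphs. They also show that this is not enough, because the \emph{layered wheels} of Sintiari and Trotignon \cite{st} avoid both. Much is now known about how fast the tree independence number can grow when both are excluded \cite{ti9,recent}, but the remaining obstructions have not been identified.

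To make the problem precise, call a class $\mca{F}$ \emph{unavoidable} if for every $k\in\poi$, every graph of sufficiently large tree independence number has an induced minor $F\in\mca{F}$ with $\ta(F)\geq k$. Is there an unavoidable class that excludes anything at all? String graphs are a natural candidate, since they include grids, complete bipartite graphs and the layered wheels of \cite{st} (see \cite{abbt}).

For treewidth and induced \emph{subgraphs}, the corresponding question has a negative answer:

\begin{theorem}[Alecu, Bonnet, Bureo Villafana and Trotignon \cite{abbt}]\label{thm:abbt}
For every $t\in\poi$, there is a hereditary class of unbounded treewidth in which, for every graph $H$ with $\tw(H)\le t$, the $H$-free graphs have bounded treewidth.
\end{theorem}

This does not survive contractions. Every graph of large treewidth has a large grid or a large complete graph as an induced minor \cite{fgt}, so for treewidth two families of induced minors suffice. One might hope that contractions restore order for tree independence number as well. Our main result shows that they do not:

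\begin{theorem}\label{thm:main}
For every $t\in\poi$, there is an induced-minor-closed class $\mca{G}_t$ of unbounded tree independence number such that the following hold for every graph $H$.
\begin{itemize}
\item If $\ta(H)\le t$, then the $H$-free graphs in $\mca{G}_t$ have bounded tree independence number.
\item If $\ta(H)>2t+5$, then they do not.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:main}
The only unavoidable hereditary class is the class of all graphs.
\end{corollary}

For instance, there are graphs of arbitrarily large tree independence number in which every induced minor that is a string graph has tree independence number below an absolute constant. The same holds with any other proper hereditary class in place of string graphs.

One could also ask for a list of classes, each of unbounded tree independence number, such that every induced-minor-closed class of unbounded tree independence number includes one of them. A finite list of this kind would amount to a universal obstruction in the sense of Paul, Protopapas and Thilikos \cite{ppt}. By the next result, not even a countable list exists.

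\begin{theorem}\label{thm:continuum}
There are continuum many induced-minor-closed classes of unbounded tree independence number such that the intersection of every two of them has bounded tree independence number.
\end{theorem}

Finally, our classes have two further properties.

\begin{theorem}\label{thm:extra}
For every $t\in\poi$, the class $\mca{G}_t$ is $(\tw,\omega)$-bounded and has unbounded sim-width. Moreover, $\tw(J)<10\,\omega(J)$ for every $J\in\mca{G}_1$.
\end{theorem}

So the conjecture of \cite{dms3} fails even for induced-minor-closed classes with a linear bounding function. A hereditary counterexample with a linear bounding function was recently given in \cite{recent}.

Bounded tree independence number implies bounded induced matching treewidth, which in turn implies bounded sim-width (see \cite{imtw}, also for the definitions). It follows from Theorem~\ref{thm:extra} that Corollary~\ref{cor:main} holds for these two parameters as well.

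\section{Outline of the main proof}\label{sec:outline}

We prove the following finite form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:finite}
For all $t,k\in\poi$, there is a graph $G_{t,k}$ with $\ta(G_{t,k})>k$ such that the following hold for every induced minor $J$ of $G_{t,k}$.
\begin{enumerate}[\rm (a)]
\item If $J$ is $H$-free for some graph $H$ with $|V(H)|\le k$ and $\ta(H)\le t$, then $\ta(J)<5t+9|V(H)|$.
\item If $\omega(J)<k$, then $\ta(J)\le 2t+5$.
\item If $t=1$, then $\tw(J)<10\,\omega(J)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main} assuming Theorem~\ref{thm:finite}]
Let $\mca{G}_t$ consist of all induced minors of the graphs $G_{t,k}$ for $k\in\poi$. This class has unbounded tree independence number.

Suppose that $\ta(H)\le t$. Only finitely many members of $\mca{G}_t$ arise from values $k<|V(H)|$, and (a) applies to all other $H$-free members. Now suppose that $\ta(H)>2t+5$. By (b), the graph $G_{t,k}$ is $H$-free for every $k>|V(H)|$. This proves Theorem~\ref{thm:main}.

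Let $\mca{F}$ be a hereditary class, let $H\notin\mca{F}$, and let $t=\ta(H)$. Every member of $\mca{F}$ is $H$-free. By (a), for every $k\ge |V(H)|$, all induced minors of $G_{t,k}$ in $\mca{F}$ have tree independence number less than $14|V(H)|$. So $\mca{F}$ is not unavoidable.
\end{proof}

The graph $G_{t,k}$ is a layered wheel in which every vertex has been replaced by a clique. We take the general plan from \cite{ct,abbt}. The graph is built on a rooted tree. To decompose it, one finds a cheap downward path from every node, and a failure to find such a path produces a copy of $H$. In those papers a path is cheap because most of its vertices have been deleted.

The difficulty here is that an induced minor may also enlarge vertices by contraction, and so create edges that destroy every intended copy of $H$. We combine two devices to control this.

First, below each clique $Q$ there is a ``gap'' for every $v\in Q$, to which $Q\setminus\{v\}$ is complete. If $v$ has been deleted, or merged with another vertex of $Q$, then a path can enter this gap at no cost. So a path only gets stuck at a clique whose vertices all survive separately.

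Second, below $Q$ there are some ``probes'', in which the vertices of $Q$ have all possible neighborhoods, subject to one restriction on stable sets. The clique is much larger than its probes. Hence, if its vertices all survive separately, most of them have not been enlarged into the probes. These vertices keep their prescribed neighborhoods, and we use them to build $H$ one vertex at a time.

Section~\ref{sec:build} contains the construction and the lower bound. Section~\ref{sec:rays} shows how to decompose the graph along downward paths. Section~\ref{sec:place} finds the paths and proves \ref{thm:finite}(a). Section~\ref{sec:small} proves the remaining statements.
\medskip

We use the following conventions. An induced minor $J$ of $G$ is represented by pairwise disjoint non-empty connected subsets of $V(G)$, called \emph{branch sets}. These sets are the vertices of $J$, and two of them are adjacent in $J$ exactly when some edge of $G$ joins them. For $X\subseteq V(G)$, let $\widehat{X}$ be the set of branch sets that meet $X$. Then $\alpha(\widehat X)\le\alpha(X)$. In particular, $\widehat X$ is a clique whenever $X$ is. Replacing every bag $X$ of a tree decomposition of $G$ by $\widehat X$ gives a tree decomposition of $J$.

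\section{Building the graph}\label{sec:build}

In a rooted tree, the root is on \emph{level} $1$, and the children of a node on level $i$ are on level $i+1$. Levels with smaller numbers are \emph{above} levels with larger numbers. Every node is an ancestor and a descendant of itself, but not a \emph{proper} one. In the trees of this section, the children of each node are ordered from left to right, and this induces a left-to-right order on every level. A \emph{ray from $x$} is the set of nodes of a path from $x$ down to a leaf.

Fix $t,k\in\poi$. For every $h\in\poi$ we define a graph $W_h$, together with a rooted tree whose leaves are all on level $h$, and a partition of $V(W_h)$ into cliques $Q_x$ indexed by the nodes $x$ of the tree. We call $Q_x$ the \emph{cell} of $x$, and its vertices are said to be on the level of $x$. We use the following notation.
\begin{itemize}
\item For a set $Y$ of nodes, $Q(Y)$ is the union of their cells.
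\item $V_x$ is the union of the cells of all descendants of $x$.
\item $A_x$ is the set of vertices on levels above that of $x$ that have a neighbor in $V_x$.
\end{itemize}

The graph $W_1$ is a complete graph on $k$ vertices, and its tree has one node. For $h\ge2$, let $n=|V(W_{h-1})|$. We construct $W_h$, with a new root $r$, in four steps.
\begin{enumerate}[1.]
\item Take $4k+1$ disjoint copies of $W_{h-1}$, with roots $p_0,\ldots,p_{4k}$. These roots are the \emph{probes} of $r$. Let $D$ be the union of the vertex sets of these copies. For a node $z$ of one of the copies, let $A'_z$ be the set $A_z$ computed within that copy. A set $S\subseteq D$ is \emph{admissible} if
\[
\alpha(A'_z\setminus S)<t\quad\text{for every node $z$ of these copies with $V_z\cap S\ne\emptyset$.}
\]
In particular, the empty set is admissible.
\item For every admissible set $S$, add $(4k+2)n$ new vertices whose set of neighbors in $D$ is exactly $S$. Make all the vertices added in this step into a clique $Q_r$.
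\item For every $v\in Q_r$, add a further copy of $W_{h-1}$, with root $g_v$. Make $Q_r\setminus\{v\}$ complete to this copy, and give $v$ no neighbor in it. We call $g_v$ the \emph{gap} of $v$.
\item Let the children of $r$ be $p_0,\ldots,p_{4k}$ in this order, followed by the gaps in any order. For every two consecutive nodes on a level, make their cells complete.
\end{enumerate}

For every node $x$, the set $V_x$ induces a copy of some $W_{h'}$. So every non-leaf node has its own probes and gaps. We define $G_{t,k}=W_{2k}$.

\begin{lemma}\label{lem:basic}
The following hold in $W_h$ for every node $x$.
\begin{enumerate}[\rm (a)]
\item Every edge lies within a cell, or joins the cells of two consecutive nodes on a level, or joins the cell of a node to the cell of one of its descendants.
\item For every child $y$ of $x$, some vertex of $Q_x$ has no neighbor in $V_y$.
\item For every $v\in Q_x$, there is a ray $R$ from $x$ such that $v$ is adjacent to all other vertices of $Q(R)$.
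\item $\alpha(A_x)\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (a) is immediate from the construction. For (b), take $v$ if $y=g_v$, and take a vertex added for the empty set if $y$ is a probe. For (c), we may assume that $x$ is not a leaf, and then any ray through the gap of a vertex in $Q_x\setminus\{v\}$ will do.

We prove (d) by induction on $h$. Since $A_r=\emptyset$, we may assume that $x$ is a node of one of the copies of $W_{h-1}$. Let $A'_x$ be computed within this copy. Then $A_x\subseteq A'_x\cup Q_r$ and $\alpha(A'_x)\le t$. So it suffices to consider a stable set $X\subseteq A_x$ that contains a vertex $v\in Q_r$. Since $Q_r$ is a clique, we have $X\setminus\{v\}\subseteq A'_x$.

If the root of the copy is a gap, then $v$ is adjacent to all vertices of the copy, because it is adjacent to one of them. Hence $|X|=1$. If the root is a probe, then the set $S$ of neighbors of $v$ in $D$ is admissible and meets $V_x$. Hence $|X|\le 1+\alpha(A'_x\setminus S)\le t$.
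\end{proof}

We record some consequences of \ref{lem:basic}(a) and the fact that all leaves are on the same level. The set $A_x$ is contained in the cells of the proper ancestors of $x$. If $y$ is a child of $x$, then $A_y\subseteq A_x\cup Q_x$. If $y,y'$ are distinct non-consecutive children of $x$, then $V_y$ and $V_{y'}$ are anticomplete. If $y^-,y,y^+$ are consecutive children of $x$, then
\[
N(V_y)\subseteq A_x\cup Q_x\cup V_{y^-}\cup V_{y^+}.
\]

The lower bound is a bramble argument \cite{seymourthomas}.

\begin{lemma}\label{lem:lower}
We have $\ta(W_h)>h/2$. In particular, $\ta(G_{t,k})>k$.
\end{lemma}

\begin{proof}
A \emph{transversal} of a level is a set consisting of one vertex from each cell on that level. Every transversal is connected. Moreover, every two transversals intersect or are joined by an edge. For transversals of the same level this holds because cells are cliques, and for different levels it follows from \ref{lem:basic}(c).

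Consider a tree decomposition of $W_h$. For each transversal, the bags that meet it form a subtree, and these subtrees pairwise intersect. So some bag $X$ meets all transversals. It follows that for every $i\in[h]$, there is a node $x_i$ on level $i$ with $Q_{x_i}\subseteq X$.

The ancestor relation makes $\{x_1,\ldots,x_h\}$ into a rooted forest. A rooted forest has more leaves than nodes with at least two children. So more than $h/2$ of the $x_i$ have at most one child in this forest.

For each such $x_i$, there is a vertex $v_i\in Q_{x_i}$ with no neighbor in $Q_{x_j}$ for any proper descendant $x_j$ of $x_i$. Indeed, all these $x_j$, if there are any, are descendants of a single child of $x_i$ in the tree of $W_h$, and so \ref{lem:basic}(b) applies. The chosen vertices $v_i$ are on distinct levels, so they are pairwise non-adjacent by \ref{lem:basic}(a). Hence $\alpha(X)>h/2$.
\end{proof}

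\section{Cutting along rays}\label{sec:rays}

From here on, let $h=2k$ and $G=G_{t,k}$, and let $J$ be an induced minor of $G$. This section has two results. The first limits the branch sets that travel a long way sideways.

Let $u,z,u'$ be consecutive children of a node, in this order. A branch set \emph{crosses $z$} if it includes a path with one end in $V_u$, the other end in $V_{u'}$, and interior in $V_z$.

\begin{lemma}\label{lem:cross}
The branch sets that cross $z$ form a clique in $J$.
\end{lemma}

\begin{proof}
We first show:

\sta{\label{st:separate} For every ray $R$ from $z$, every path from $V_u$ to $V_{u'}$ with interior in $V_z$ has an interior vertex in $Q(R)$.}

Every descendant of $u$, $z$ or $u'$ that is not in $R$ lies to the left or to the right of the node of $R$ on its level. Descendants of left nodes are left nodes, and descendants of right nodes are right nodes. A left node and a right node are never consecutive on a level. So by \ref{lem:basic}(a), no edge joins the cell of a left node to the cell of a right node. Since $u$ is a left node and $u'$ is a right node, this proves \eqref{st:separate}.
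\medskip

Let $P,P'$ be such paths in two distinct branch sets. Among all interior vertices of $P$ and $P'$, choose $v$ on a level with the smallest number. We may assume that $v$ is in $P$; say $v\in Q_x$. Take the ray from $x$ given for $v$ by \ref{lem:basic}(c), and extend it upwards to a ray from $z$. By \eqref{st:separate}, some interior vertex $v'$ of $P'$ lies in a cell of this ray. By the choice of $v$, the vertex $v'$ is not above the level of $x$. So $v$ and $v'$ are adjacent.
\end{proof}

The second result adapts an argument of \cite{ct}, which is called the bounded-branch property in \cite{abbt}.

\begin{lemma}\label{lem:decomp}
For every node $x$, let $R_x$ be a ray from $x$. Then $G$ has a tree decomposition in which every bag is contained in the union of at most three sets of the form $Q(R_x)$ and at most two sets of the form $A_x\cup Q_x$.
\end{lemma}

\begin{proof}
Call a set of vertices \emph{good} if it is contained in such a union. A \emph{window} is a triple $(i,L,R)$ with $i\in[h]$ that satisfies the following.
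\begin{itemize}
\item Each of $L,R$ is either empty, or a ray from a node on level $i$ that is contained in some $R_x$. If both are non-empty, then $L$ is strictly to the left of $R$.
\item Let $I$ be the set of nodes on levels $i,\ldots,h$ that are strictly to the right of $L$ and strictly to the left of $R$, where an empty set imposes no restriction. Then the nodes of $I\cup L\cup R$ on level $i$ have at most two parents altogether.
\end{itemize}
We call $I$ the \emph{inside} of the window. Its \emph{boundary} $\partial$ is the union of $Q(L\cup R)$ and the sets $A_w\cup Q_w$, where $w$ ranges over the parents in the second bullet. The boundary is disjoint from $Q(I)$.

\sta{\label{st:boundary} For every window, we have $N(Q(I))\subseteq\partial$.}

Let $y\in I$. All descendants of $y$ are in $I$. The nodes consecutive to $y$ on its level are in $I\cup L\cup R$, and so are the ancestors of $y$ on levels $i,\ldots,h$. If $i>1$, then the ancestor $w$ of $y$ on level $i-1$ is one of the parents in the second bullet. Every vertex above level $i$ with a neighbor in $Q_y$ lies in $A_w\cup Q_w$. Together with \ref{lem:basic}(a), this proves \eqref{st:boundary}.

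\sta{\label{st:window} For every window, $G[Q(I)\cup\partial]$ has a tree decomposition in which all bags are good and some bag includes $\partial$.}

We use induction on $|I|+h-i$. If $I=\emptyset$, then the single bag $\partial$ suffices.

Suppose that $I$ has a node $z$ on level $i$. Then $(i,L,R_z)$ and $(i,R_z,R)$ are windows. Their insides partition $I\setminus R_z$, and their boundaries are contained in the good set $X=\partial\cup Q(R_z)$. Take the decompositions of these two windows given by induction. Add a new node with bag $X$, and join it to a node of each decomposition whose bag includes the corresponding boundary. By \eqref{st:boundary}, the result is a tree decomposition as required.

Now suppose that $I$ is non-empty and has no node on level $i$. Then $i<h$. Let $L',R'$ be obtained from $L,R$ by removing their nodes on level $i$. The nodes of $I\cup L'\cup R'$ on level $i+1$ have their parents among the at most two removed nodes. So $(i+1,L',R')$ is a window with inside $I$. Its boundary $\partial'$ is contained in $\partial$, because $A_y\subseteq A_w\cup Q_w$ whenever $y$ is a child of $w$. Take its decomposition, and attach a new node with bag $\partial$ to a node whose bag includes $\partial'$. This proves \eqref{st:window}.
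\medskip

Applying \eqref{st:window} to the window $(1,\emptyset,\emptyset)$ completes the proof of Lemma~\ref{lem:decomp}.
\end{proof}

\section{Finding a ray or a copy of $H$}\label{sec:place}

Let $H$ be a graph with $|V(H)|\le k$ and $\ta(H)\le t$. Given a rooted tree $F$ with node set $V(H)$ and a vertex $e\in V(H)$, let $F_e$ be the set of descendants of $e$. Let $M_e$ be the set of proper ancestors of $e$ that have a neighbor in $F_e$. Here and below, adjacency between vertices of $H$ always refers to $H$. The following is standard.

\begin{lemma}\label{lem:elim}
There is a rooted tree $F$ with node set $V(H)$ such that every edge of $H$ joins a vertex to one of its ancestors, and $\alpha(M_e)\le t$ for every $e\in V(H)$.
\end{lemma}

\begin{proof}
Take a tree decomposition of $H$ in which every bag $X$ has $\alpha(X)\le t$, and root it at a non-empty bag. For $c\in V(H)$, let $\tau(c)$ be the node closest to the root whose bag contains $c$. Fix a linear order on $V(H)$. Declare $c$ to be a proper ancestor of $d$ if $\tau(c)$ is a proper ancestor of $\tau(d)$, or if $\tau(c)=\tau(d)$ and $c$ precedes $d$. This defines a rooted tree $F$. Adjacent vertices share a bag, so one of them is an ancestor of the other.

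Let $c\in M_e$, with a neighbor $d\in F_e$. Then $\tau(e)$ lies on the path from $\tau(c)$ to a node whose bag contains both $c$ and $d$. Hence $M_e$ is contained in the bag of $\tau(e)$.
\end{proof}

Fix such a tree $F$. Let $x$ be a node of the tree of $G$, let $\mca{B}\subseteq V(J)$, and let $a\in V(H)$. A \emph{placement of $a$ in $(x,\mca{B})$} consists of vertices $v_c\in V_x$ and distinct branch sets $B_c\in\mca{B}$, for $c\in F_a$, with the three properties below. Here $Y$ denotes the set of descendants $z$ of $x$ such that $V_z$ contains some $v_c$; we call $Y$ the \emph{support} of the placement.
\begin{enumerate}[(P1)]
\item $B_c\cap Q(Y)=\{v_c\}$ for every $c\in F_a$.
\item Let $c,d\in F_a$ be distinct. If $cd\in E(H)$, then $v_cv_d\in E(G)$. Otherwise, $B_c$ and $B_d$ are anticomplete.
\item For every $z\in Y$ there exists $e\in F_a$ such that for all $c\in F_a$, we have $v_c\in V_z$ only if $c\in F_e$, and $v_c\in A_z$ only if $c\in M_e$.
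\end{enumerate}
By (P1) and (P2), the sets $B_c$ induce a copy of $H[F_a]$ in $J$. Property (P3) will ensure that the neighborhood needed for the next vertex is admissible.

We say that $x$ is \emph{full for $\mca{B}$} if every vertex of $Q_x$ lies in a member of $\mca{B}$, and no two of them lie in the same member. Suppose that $x$ is not full for $\mca{B}$. Then there exists $v\in Q_x$ such that every member of $\mca{B}$ that meets $Q_x$ also meets $Q_x\setminus\{v\}$. We call such a vertex $v$ \emph{redundant}.

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:dichotomy}
Let $x$ be a node, let $a\in V(H)$, and let $\mca{B}\subseteq V(J)$ be such that no member of $\mca{B}$ meets $A_x$. Then one of the following holds.
\begin{enumerate}[\rm (i)]
\item There is a placement of $a$ in $(x,\mca{B})$.
\item There is a ray $R$ from $x$ and a clique $K\subseteq Q(R)$ of $G$ such that the members of $\mca{B}$ that meet $Q(R)$ but not $K$ can be covered by $3(|F_a|-1)$ cliques of $J$.
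\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the distance from $x$ to the leaves. If $x$ is a leaf, then (ii) holds with $K=Q_x$. So assume that $x$ is not a leaf and that (ii) fails. Our goal is to prove (i).

\sta{\label{st:full} We may assume that $x$ is full for $\mca{B}$.}

Suppose not, and let $v\in Q_x$ be redundant. Let $\mca{B}'$ be the set of members of $\mca{B}$ that are disjoint from $Q_x$. Since $A_{g_v}\subseteq A_x\cup Q_x$, we may apply the inductive hypothesis to $g_v$, $a$ and $\mca{B}'$.

Suppose that it gives a ray $R'$ and a clique $K'$. Then $K=K'\cup(Q_x\setminus\{v\})$ is a clique, because $Q_x\setminus\{v\}$ is complete to $V_{g_v}$. Every member of $\mca{B}\setminus\mca{B}'$ meets $K$, because $v$ is redundant. So (ii) holds with $R=R'\cup\{x\}$, a contradiction.

Hence there is a placement of $a$ in $(g_v,\mca{B}')$. It is also a placement in $(x,\mca{B})$. Indeed, the support gains only the node $x$, no $B_c$ meets $Q_x$, and (P3) holds for $z=x$ with $e=a$. This proves \eqref{st:full}.
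\medskip

Let $p_0,\ldots,p_{4k}$ be the probes of $x$, let $n=|V_{p_0}|$, and let $D=V_{p_0}\cup\cdots\cup V_{p_{4k}}$. Let $c_1,\ldots,c_m$ be the children of $a$ in $F$, so that $0\le m<k$. For $i\in[m]$, put
\[
y_i=p_{4i-2},\qquad U_i=V_{p_{4i-3}}\cup V_{y_i}\cup V_{p_{4i-1}},\qquad \mca{B}_i=\{B\in\mca{B}: B\subseteq U_i\}.
\]
The sets $U_1,\ldots,U_m$ are pairwise anticomplete, and for each $i\in[m]$ we have
\begin{equation}\tag{$*$}\label{eq:nbr}
N(U_i)\subseteq A_x\cup Q_x\cup V_{p_{4i-4}}\cup V_{p_{4i}}.
\end{equation}

\sta{\label{st:pieces} For every $i\in[m]$, there is a placement of $c_i$ in $(y_i,\mca{B}_i)$.}

Suppose not. No member of $\mca{B}_i$ meets $A_{y_i}$. So the inductive hypothesis, applied to $y_i$, $c_i$ and $\mca{B}_i$, gives a ray $R'$ from $y_i$ and a clique $K$ as in (ii). Let $R=R'\cup\{x\}$.

Consider a set $B\in\mca{B}\setminus\mca{B}_i$ that meets $Q(R)$ but not $Q_x$. Then $B$ meets $V_{y_i}$, is not contained in $U_i$, and is disjoint from $A_x\cup Q_x$. Take a shortest path in $B$ from $V_{y_i}$ to a vertex outside $U_i$. By \eqref{eq:nbr}, it ends in $V_{p_{4i-4}}$ or in $V_{p_{4i}}$. Its interior lies in $V_{p_{4i-3}}$ in the first case and in $V_{p_{4i-1}}$ in the second, because these two sets are anticomplete. So $B$ crosses $p_{4i-3}$ or $p_{4i-1}$.

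By Lemma~\ref{lem:cross}, the members of $\mca{B}\setminus\mca{B}_i$ that meet $Q(R)$ are therefore covered by three cliques of $J$, one of which is $\widehat{Q_x}$. Since $3(|F_{c_i}|-1)+3\le 3(|F_a|-1)$, it follows that (ii) holds, a contradiction. This proves \eqref{st:pieces}.
\medskip

Fix these placements, and let $Y_1,\ldots,Y_m$ be their supports. We now have $v_c$ and $B_c$ for every $c\in F_a\setminus\{a\}$, and it remains to choose $v_a$. Let $Z$ be the set of nodes $z\in Y_1\cup\cdots\cup Y_m$ such that $V_z$ contains $v_d$ for some neighbor $d\in F_a$ of $a$. Define
\[
S=Q(Z)\setminus\{v_c : c\in F_a\setminus\{a\},\ ac\notin E(H)\}.
\]

\sta{\label{st:trace} Let $c\in F_a\setminus\{a\}$. If $ac\in E(H)$, then $v_c\in S$. Otherwise, $B_c\cap S=\emptyset$.}

If $ac\in E(H)$, then the node whose cell contains $v_c$ is in $Z$, and so $v_c\in S$. Suppose that $ac\notin E(H)$, and say $c\in F_{c_i}$. Since $B_c\subseteq U_i$, we have $B_c\cap Q(Z)\subseteq B_c\cap Q(Y_i)=\{v_c\}$ by (P1). As $v_c\notin S$, this proves \eqref{st:trace}.

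\sta{\label{st:adm} Let $z$ be a descendant of a probe of $x$ such that $V_z$ meets $S$. Then $z\in Y_i$ for some $i\in[m]$. Moreover, if $e\in F_{c_i}$ is given for $z$ by {\rm (P3)}, then $a\in M_e$ and $\alpha((A_z\cap D)\setminus S)<t$.}

Some descendant of $z$ belongs to $Z$. Hence, for some $i\in[m]$, the node $z$ is a descendant of $y_i$ and all nodes on the path from $y_i$ to $z$ belong to $Z\cap Y_i$. In particular, $V_z$ contains $v_d$ for some neighbor $d\in F_{c_i}$ of $a$. By (P3) we have $d\in F_e$, and so $a\in M_e$.

The set $A_z\cap D$ lies in the cells of the path from $y_i$ to $z$, and so it lies in $Q(Z)$. Thus every vertex of $(A_z\cap D)\setminus S$ equals $v_c$ for some $c\in F_{c_i}$ non-adjacent to $a$. By (P3), each such $c$ belongs to $M_e$. By (P2), a stable set of these vertices $v_c$ corresponds to a stable set of $H$. Adding $a$ to it gives a stable subset of $M_e$. Since $\alpha(M_e)\le t$, this proves \eqref{st:adm}.
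\medskip

In the construction of $Q_x$, the set $A'_z$ is exactly $A_z\cap D$. So $S$ is admissible by \eqref{st:adm}, and $Q_x$ has $(4k+2)n$ vertices whose set of neighbors in $D$ is $S$. These vertices lie in distinct members of $\mca{B}$, because $x$ is full for $\mca{B}$. Since $|D|=(4k+1)n$, one of them, say $v_a$, lies in a member $B_a$ of $\mca{B}$ that is disjoint from $D$. Also, $B_a$ is disjoint from $A_x$ and has only one vertex in $Q_x$. Therefore
\begin{equation}\tag{$**$}\label{eq:alone}
B_a\cap(D\cup A_x\cup Q_x)=\{v_a\}.
\end{equation}

We check that $(v_c,B_c: c\in F_a)$ is a placement of $a$ in $(x,\mca{B})$. The branch sets are distinct, and the support is $\{x\}\cup Y_1\cup\cdots\cup Y_m$.

Property (P1) holds for $a$ by \eqref{eq:alone}. It holds for $c\in F_{c_i}$ because $B_c\subseteq U_i$, and $U_i$ is disjoint from $Q_x$ and from $Q(Y_j)$ for all $j\ne i$.

For (P2), pairs within a single set $F_{c_i}$ are handled by \eqref{st:pieces}. If $c\in F_{c_i}$ and $d\in F_{c_j}$ with $i\ne j$, then $cd\notin E(H)$ by the choice of $F$, and $B_c,B_d$ are anticomplete because $U_i,U_j$ are. By \eqref{eq:nbr} and \eqref{eq:alone}, no vertex of $B_a\setminus\{v_a\}$ has a neighbor in any $U_i$. So (P2) for the pairs containing $a$ follows from \eqref{st:trace}.

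Finally, (P3) holds for $z=x$ with $e=a$. For $z\in Y_i$, we keep the vertex $e$ from the placement of $c_i$. If $j\ne i$ and $c\in F_{c_j}$, then $v_c$ lies in neither $V_z$ nor $A_z$. Also, $v_a\notin V_z$. If $v_a\in A_z$, then $V_z$ meets $S$, and so $a\in M_e$ by \eqref{st:adm}. Thus (i) holds, and this completes the proof of Lemma~\ref{lem:dichotomy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}{\rm (a)}]
Suppose that $J$ is $H$-free, and let $a$ be the root of $F$. For every node $x$, apply Lemma~\ref{lem:dichotomy} with $\mca{B}=V(J)\setminus\widehat{A_x}$. A placement of $a$ would give a copy of $H$ in $J$, so outcome (ii) holds. Let $R_x$ be the resulting ray. Then $\widehat{Q(R_x)}$ is covered by $\widehat{A_x}$ and $3|V(H)|-2$ cliques. By \ref{lem:basic}(d), we have
\[
\alpha\big(\widehat{Q(R_x)}\big)\le t+3|V(H)|-2\qquad\text{and}\qquad \alpha\big(\widehat{A_x\cup Q_x}\big)\le t+1.
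\]
Apply Lemma~\ref{lem:decomp} to these rays, and replace every bag $X$ by $\widehat X$. This gives
\[
\ta(J)\le 3(t+3|V(H)|-2)+2(t+1)<5t+9|V(H)|.\qedhere
\]
\end{proof}

\section{Small cliques}\label{sec:small}

For the remaining parts of Theorem~\ref{thm:finite}, we only need to walk through gaps.

\begin{lemma}\label{lem:small}
For every node $x$, there is a ray $R$ from $x$ such that $\widehat{Q(R)}$ is covered by a clique of $J$ and at most $\omega(J)$ further vertices of $J$. If $\omega(J)<k$, then $R$ can be chosen so that $\widehat{Q(R)}$ is a clique.
\end{lemma}

\begin{proof}
Start at $x$, with $\mca{B}=V(J)$. As long as the current node $y$ is neither a leaf nor full for $\mca{B}$, choose a redundant vertex $v\in Q_y$, remove from $\mca{B}$ all members that meet $Q_y$, and move to $g_v$. Let $z$ be the node at which we stop.

The sets $Q_y\setminus\{v\}$ from these steps, together with $Q_z$, form a clique $K$ of $G$. Every branch set that meets a cell on the path from $x$ to $z$ also meets $K$. Indeed, it still belongs to $\mca{B}$ when we reach the first such cell that it meets. So if $z$ is a leaf, then we are done.

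Otherwise, $z$ is full for $\mca{B}$, and so $|Q_z|\le\omega(J)$. Every child $y$ of $z$ satisfies $k\le|V_y|\le|Q_z|$. Hence $\omega(J)\ge k$, and extending the path to a ray in any way adds at most $\omega(J)$ branch sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}{\rm (b)} and {\rm (c)}]
Apply Lemma~\ref{lem:decomp} to the rays from Lemma~\ref{lem:small}, and replace every bag $X$ by $\widehat X$. If $\omega(J)<k$, then every resulting bag satisfies $\alpha(\widehat X)\le 3+2(t+1)=2t+5$.

If $t=1$, then every set $A_x$ is a clique by \ref{lem:basic}(d). So every bag satisfies $|\widehat X|\le 3\cdot2\omega(J)+2\cdot2\omega(J)=10\,\omega(J)$. Together with Lemma~\ref{lem:lower}, this completes the proof of Theorem~\ref{thm:finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:continuum}]
Let $k_1=1$, and let $k_{j+1}=|V(G_{1,k_j})|+1$ for $j\in\poi$. This sequence is increasing. For an infinite set $I\subseteq\poi$, let $\mca{H}_I$ be the class of all induced minors of the graphs $G_{1,k_j}$ with $j\in I$. Then $\mca{H}_I$ has unbounded tree independence number.

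If $i<j$, then a common induced minor of $G_{1,k_i}$ and $G_{1,k_j}$ has fewer than $k_j$ vertices. By \ref{thm:finite}(b), it has tree independence number at most $7$. So if $I\cap I'$ is finite, then all but finitely many graphs in $\mca{H}_I\cap\mca{H}_{I'}$ have tree independence number at most $7$.

It remains to choose continuum many infinite subsets of $\poi$ with pairwise finite intersections. For this, identify $\poi$ with the nodes of the infinite rooted binary tree and take its branches.
\end{proof}

For Theorem~\ref{thm:extra} we need one more result.

\begin{theorem}[Niu and Wang \cite{nw}]\label{thm:nw}
For all integers $q\ge2$ and $s\ge1$, the $K_{q,q}$-free graphs of sim-width at most $s$ have bounded tree independence number.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:extra}]
Complete graphs have tree independence number $1$. So by Theorem~\ref{thm:main}, for every $w\in\poi$, the graphs in $\mca{G}_t$ with clique number at most $w$ have bounded tree independence number. By Ramsey's theorem they have bounded treewidth, and hence $\mca{G}_t$ is $(\tw,\omega)$-bounded. The bound for $\mca{G}_1$ is \ref{thm:finite}(c).

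The graph $K_{q,q}$ is triangle-free and has tree independence number $q$ \cite{dms2}. So by \ref{thm:finite}(b), the graph $G_{t,k}$ is $K_{2t+6,2t+6}$-free for every $k\ge3$. Since $\ta(G_{t,k})>k$, Theorem~\ref{thm:nw} shows that the sim-width of $G_{t,k}$ tends to infinity with $k$.
\end{proof}

Our proof depends on having very large cliques, and it leaves the case of bounded clique number open. In particular, we do not know whether every graph of bounded clique number and sufficiently large treewidth has, as an induced minor, a string graph of large tree independence number.

\end{document}
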